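\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}
\def\i{{\rm i}}
\def\e{{\rm e}}
\def\tr{{\rm tr}\,}
\def\s{{\bf s}}
\title{The Form Factor of Large Graphs to All Orders in the Number of Reconnections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We sort the pairs of periodic orbits in the form factor $K(\tau)$ of a time-reversal invariant quantum graph by the least number $n$ of reconnections relating them. Each pair is counted exactly once, and the contribution $K_n$ is evaluated rigorously for arbitrary vertex scattering. If the classical mixing time $T$ grows more slowly than any power of the number of bonds $B$, every $K_n$ tends to the $\tau^{n+1}$ term of random-matrix theory. No power law for $T$ is sufficient for this. Assuming only $T=o(B)$, we find $K_0,\dots,K_3$ explicitly. The first three are universal, while $K_3$ contains a classical correction whose critical exponent is $1/2$.
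\end{abstract}
\maketitle

Classically chaotic systems are conjectured to have the level statistics of random-matrix theory (RMT) \cite{BGS}. Why they should, and how chaotic they have to be, is usually examined through the form factor $K(\tau)$, where $\tau$ is the ratio of time to the Heisenberg time. In the presence of time-reversal symmetry the prediction for small $\tau$ is that of the Gaussian orthogonal ensemble (GOE),
\begin{equation}\label{goe}
K_{\rm GOE}(\tau)=2\tau-\tau\log(1+2\tau)=\sum_{n\ge0}c_n\tau^{n+1},
\end{equation}
with $c_0=2$ and $c_n=(-2)^n/n$ for $n\ge1$. The trace formula turns $K$ into a sum over pairs of periodic orbits. The diagonal pairs give $c_0$ \cite{Berry}, and the figure-eight pairs of Sieber and Richter give $c_1$ \cite{SR}. M\"uller {\it et al.}\ derived all $c_n$ semiclassically from pairs that differ in several encounters \cite{MHBHA}.

On quantum graphs \cite{KS} the orbit sum is exact and finite, so that such calculations can be tested. Berkolaiko, Schanz and Whitney obtained $-2\tau^2$ for generic mixing graphs and anticipated a complete expansion \cite{BSW}. The next term followed in Refs.~\cite{BSW2,B04}. Higher terms were treated by Berkolaiko for complete Fourier graphs, at the price of omitting orbits with short stretches between self-intersections \cite{B06}. He observed that these cannot be neglected in absolute value, argued that Ref.~\cite{MHBHA} omits them too, and asked for a general method. Supersymmetry yields the whole GOE form factor \cite{GA,PW}, but falls short of a mathematical proof \cite{BG}. The recent rigorous work \cite{MO} concerns mesoscopic statistics of random graphs. The proposed mixing conditions also differ. For a classical spectral gap of order $B^{-\alpha}$, Tanner conjectured that $\alpha<1$ suffices \cite{Tanner}, whereas Ref.~\cite{GA} needs $\alpha<1/2$.

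In this letter we evaluate every order of the orbit expansion for individual graphs with arbitrary valencies and scattering amplitudes, and we omit no orbits. We write $K=\sum_nK_n$, where $K_n$ collects the pairs that need exactly $n$ reconnections. Under the mixing condition of Ref.~\cite{BSW} we determine $K_0,\dots,K_3$ up to errors smaller than any power of $1/B$, Eqs.~(\ref{low}) and (\ref{third}). For subpolynomial mixing times we prove $K_n\to c_n\tau^{n+1}$ for all $n$, Eq.~(\ref{all}). Conversely, for every $n\ge3$ we construct graphs with gap $B^{-1/(n-1)}$ for which $K_n$ has a different limit, Eq.~(\ref{counter}). No encounter diagram has to be evaluated. We show instead that mixing and unitarity reduce long orbits to short ones, by a recursion that random matrices obey too.

Take a graph with $B\ge4$ directed bonds, and let $\bar b$ be the reversal of $b$. Parallel bonds and loops with $\bar b=b$ are allowed. Let $\sigma$ be the direct sum of the vertex-scattering matrices, indexed by outgoing bonds. We use only that $\sigma$ is unitary and symmetric; a star denotes complex conjugation. The evolution operator at wave number $k$ is $S_{ba}=\sigma_{b\bar a}\e^{\i kL_a}$. The lengths satisfy $L_a=L_{\bar a}$ and are otherwise rationally independent.

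The classical dynamics is the doubly stochastic matrix $M_{ba}=|S_{ba}|^2$. Its mixing time $T$ is the least positive integer with $\max_{a,b}|B(M^T)_{ab}-1|\le1/B$. Taking powers of the difference between $M^T$ and the uniform matrix gives
\begin{equation}\label{mix}
\max_{a,b}|B(M^s)_{ab}-1|\le B^{-\lfloor s/T\rfloor}\qquad(s\ge T).
\end{equation}
The condition of Ref.~\cite{BSW} is $B^2V^3\max|(M^{\tau B})_{ab}-1/B|\to0$, where $V\le B$ is the number of vertices. By Eq.~(\ref{mix}), it holds for all $\tau>0$ exactly when $T=o(B)$.

At $\tau=t/B$ the form factor is
\begin{equation}\label{ff}
K=\frac1B\langle|\tr S^t|^2\rangle_k=\frac1B\sum_{p,q}A_pA_q^*\,\delta_{L_p,L_q}.
\end{equation}
Here $p$ and $q$ are closed sequences of $t$ bonds with a marked start, and $A_p=\prod_i\sigma_{p_{i+1}\bar p_i}$. Equal lengths mean that $p$ and $q$ use each undirected bond equally often. A {\em reconnection} cuts two passages through a vertex and joins the four loose ends differently. The {\em order} of the pair $p,q$ is the least number of reconnections that turn $p$ into $q$, up to start and direction. Intermediate stages may consist of several orbits. This is the double-cut-and-join distance of genome comparison \cite{DCJ}. Let $K_n$ be the part of Eq.~(\ref{ff}) coming from pairs of order $n$. Then $K=\sum_{n<t}K_n$ exactly, $K_0$ is the diagonal approximation, and $K_1$ is the figure-eight sum of Ref.~\cite{BSW}.

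The recursion needs more general sums. A {\em frame} $F$ consists of $u$ steps marked $+$ and $u$ steps marked $-$. Each step has two ends, and all ends are paired into {\em junctions}, so that the steps form circles. A {\em labelling} assigns bonds to the ends, the two ends of a step receiving $b$ and $\bar b$. Its amplitude $A$ is a product over the junctions. A junction with labels $a,b$ gives $\sigma_{ab}$ between two $+$ steps, $\sigma^*_{ab}$ between two $-$ steps, and $\delta_{ab}$ if it is {\em mixed}.

A {\em matching} pairs each $+$ step with a $-$ step, end to end, so that matched ends carry equal labels. Junctions and matched pairs of ends then form $v$ alternating cycles. We call $u-v$ the {\em cost} of the matching, and the least cost the order of the labelling. The order is infinite if no matching exists. Let $\phi_d(F)$ be the sum of $A$ over the labellings of order $d$.

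The {\em charge} of a circle is its number of $+$ steps minus its number of $-$ steps. A frame without mixed junctions is {\em pure} and is specified by its charges $\s=(s_1,\dots,s_m)$. In a pure frame, a cycle with $l$ junctions of each sign costs $l-1$, so $\phi_d(\s)=0$ for $d<0$. Such a cycle is undone by $l-1$ reconnections, while one reconnection changes $v$ by at most one. The two notions of order therefore agree, and
\[
BK_n=\phi_n(t,-t).
\]

We shall use an exchange argument familiar from genomes with repeated genes \cite{SLM}. Suppose that a $+$ end $x$ and a $-$ end $x'$ have equal labels and are linked by an alternating path that begins and ends with a junction. Then $x$ can be matched to $x'$ at no extra cost. Indeed, if they are not yet matched, pair them with each other and do the same with their former partners. This splits a cycle in two. The corresponding exchange at the opposite ends of the two steps, if still needed, restores a proper matching and loses at most one cycle.

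It follows that unitarity acts on each order separately. Consider a mixed junction with equal labels. By the exchange argument, some optimal matching pairs its two steps so that the junction forms a cycle by itself. Deleting these steps and joining their neighbors removes one $+$ step and one cycle, and so preserves the order. We can thus sum over the deleted label at fixed order. According to the signs of the neighbors, this gives an element of $\sigma\sigma^*=1$, $\sigma$, $\sigma^*$ or $1$, which is the amplitude of the new junction. If the two steps make up a whole circle, the sum is $B$ and the deletion raises the order by one. Repeating this, we obtain
\begin{equation}\label{cancel}
\phi_d(F)=B^{z}\phi_{d+z}(\s),
\end{equation}
where $F$ has $z$ circles of charge zero and $\s$ lists its other charges. For the empty frame, $\phi_d=\delta_{d0}$.

We also need a bound that ignores cancellations. Fix $n$, let $d\le n$, and let $C$ denote constants depending only on $n$. Take a pure frame with $m_\pm$ circles of either sign, where $m=m_++m_-\le n+2$. A labelling of the $+$ side has at most $Cu^{2d+m_-}$ completions of order at most $d$, because a completion is fixed by at most $d$ reconnections and a starting end for each $-$ circle. The same holds with the signs exchanged. For any set of labellings of order at most $d$, the Cauchy--Schwarz inequality then gives
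\begin{equation}\label{cs}
\sum|A|\le Cu^{2d+m/2}\sqrt{w_+w_-}.
\end{equation}
Here $w_\pm$ is the total classical weight (squared amplitude) of the labellings of the $\pm$ side that occur in the set. Since $\tr M^s\le B$, we have $w_\pm\le B^{m_\pm}$.

Now let $\ell\ge CT$ and put $\Lambda=(2n+1)(3\ell+1)$. A {\em run} is a directed sequence of consecutive, distinct steps. Suppose that a pure frame $\s$ with $u\le t$ has a circle of at least $\Lambda$ steps. On this circle choose $2n+1$ disjoint blocks of $3\ell+1$ steps, and call the middle $\ell+1$ steps of each block a {\em window}. A {\em cut} $\theta$ selects $j\ge1$ windows $W_i$ and assigns to them disjoint runs $W_i'$ of $\ell+1$ steps of the opposite sign. We form a frame $F_\theta$ by removing the $\ell-1$ inner steps of every $W_i$ and $W_i'$. The loose ends of the two first steps are joined, and so are those of the two last steps. Then
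\begin{equation}\label{sieve}
\phi_d(\s)=\sum_\theta(-1)^{j-1}B^{-j}\phi_{d-j}(F_\theta)+O(\varepsilon),
\end{equation}
where $\varepsilon=(tB)^CB^{-\ell/(CT)}$ and the implied constant depends only on $n$. The reason is that $n$ reconnections affect at most $2n$ blocks, so at least one window reappears intact on the other side. Inclusion--exclusion over the windows gives the signs, and the classical propagation across a common window gives $1/B$. Appendix~A contains the proof. Short loops and overlapping encounters need no separate treatment.

Equations (\ref{cancel}) and (\ref{sieve}) make no reference to the structure of the graph. They also hold for random matrices. Let $U$ be drawn from the circular orthogonal ensemble (COE) of dimension $N$, and define $\psi_d(\s)$ by the large-$N$ expansion
\[
\Big\langle\prod_i\tr U^{s_i}\Big\rangle=\sum_{d\ge0}(B/N)^d\,\psi_d(\s).
\]
Appendix~B shows that $\psi$ obeys both equations without error, and that $|\psi_d(\s)|\le Cu^{2d+m/2}$. For $t\le N$ it is known that \cite{Haake}
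\[
\langle|\tr U^t|^2\rangle=2t-2t\sum_{i=1}^t\frac1{N+2i-1}.
\]
Hence $\psi_0(t,-t)=2t$, and for $d\ge1$
\begin{equation}\label{coe}
\psi_d(t,-t)=\frac{2t}{(-B)^d}\sum_{i=1}^t(2i-1)^{d-1}.
\end{equation}
At fixed $\tau$ this gives $\psi_n(t,-t)/B=c_n\tau^{n+1}+O(1/B)$.

The difference $\Delta_d=\phi_d-\psi_d$ vanishes on the empty frame. Start from $\Delta_n(t,-t)$, and apply Eqs.~(\ref{sieve}) and (\ref{cancel}) until all circles are shorter than $\Lambda$. For $t\ge(2n+2)\Lambda$, Appendix~C shows that this ends with
\begin{equation}\label{reduce}
\Delta_n(t,-t)=\sum_{2\le m\le e\le n}\sum_{\s}\frac{R_e(\s)}{B^e}\Delta_{n-e}(\s)+O(\varepsilon).
\end{equation}
The inner sum is over unordered sets of $m$ charges, possibly repeated, with $0<|s_i|<\Lambda$ and sum zero. The coefficients satisfy
\begin{equation}\label{coef}
\begin{gathered}
|R_e(\s)|\le Ct^{e+1-m},\\
R_2(s,-s)=0,\qquad R_3(s,-s)=-4t^2.
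\end{gathered}
\end{equation}

We now let $B\to\infty$ with $T=o(B)$, keeping $\tau=t/B$ bounded away from $0$ and $\infty$. From here on, implied constants may also depend on these bounds. Taking $\ell$ to be a large multiple of $T$ makes $\varepsilon$ smaller than any prescribed power of $1/B$, while $\Lambda=O(T)$. We write $\simeq$ for equality up to $O(B^{-a})$ for every $a$. For $n\le2$ no term survives in Eq.~(\ref{reduce}), so
\begin{equation}\label{low}
K_0\simeq2\tau,\qquad K_1\simeq-2\tau^2,\qquad K_2\simeq2\tau^3.
\end{equation}
For $n\ge3$ we have
\begin{multline}\label{master}
K_n=\frac{\psi_n(t,-t)}B-\frac{4\tau^2}{B^2}\sum_{0<s<\Lambda}\Delta_{n-3}(s,-s)\\
+O\Big({\sum_{m,d}}'B^{-m}\sum_\s|\Delta_d(\s)|+\varepsilon\Big).
\end{multline}
The primed sum covers $m=2$ with $d\le n-4$, and $m\ge3$ with $d\le n-m$.

For $n=3$ only $m=3$, $d=0$ occurs in this sum. That term vanishes, because at order zero the circles come in pairs. Moreover, Eq.~(\ref{reduce}) for $n=0$, with $t=s$ and $\ell=\lfloor s/8\rfloor$, shows that the sum over $s$ may be extended to infinity. Thus
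\begin{equation}\label{third}
\begin{gathered}
K_3\simeq-\frac83\tau^4+\frac{\tau^2}{B^2}\Big(\frac23-4\Sigma\Big),\\
\Sigma=\sum_{s\ge1}\big[BK_0(s/B)-2s\big].
\end{gathered}
\end{equation}
So $K_3$ tends to its RMT value {\em if and only if} $\Sigma=o(B^2)$. The quantity $\Sigma$ is purely classical. Since an orbit of period $s$ has at most $2s$ diagonal partners, $\Sigma\le2\sum_{\mu\ne1}\mu/(1-\mu)^2$, where $\mu$ runs over the eigenvalues of $M$. Sums of this type arise in the field theory of disordered metals \cite{KM} and of graphs \cite{GA}.

For general $n$, Eq.~(\ref{cs}) gives $|\Delta_d(\s)|\le C\Lambda^{2d}(\Lambda B)^{m/2}$, and there are $O(\Lambda^{m-1})$ choices of $\s$. The terms of Eq.~(\ref{master}) with $m=2$ are therefore $O(\Lambda^{2n-4}/B)$, and those with $m\ge3$ are
\begin{equation}\label{manym}
O\big(\Lambda^{2n-1}(\Lambda B)^{-m/2}\big).
\end{equation}
The latter vanish for $n=3$. For $n\ge4$ they are at most of order $(\Lambda^{2n-4}/B)(\Lambda^3/B)^{1/2}$. We arrive at our main result: for every $n\ge3$ and all graphs with $T^{2n-4}\le B$,
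\begin{equation}\label{all}
K_n=\frac{(-2)^n}{n}\,\tau^{n+1}+O\Big(\frac{T^{2n-4}}B\Big).
\end{equation}
Together with Eq.~(\ref{low}), this reproduces {\em every} term of Eq.~(\ref{goe}) whenever $T=B^{o(1)}$. These statements concern each fixed order. We do not prove that the limit $B\to\infty$ commutes with the sum over $n$, and so we make no claim about the limit of $K$ itself.

Three families illustrate the results. The first two are those of Ref.~\cite{BSW}: complete graphs with a loop at each vertex, so that $B=V^2$. With Fourier vertex scattering $T=2$, and all orders agree with RMT up to $O(1/B)$. This includes the orbits left out in Ref.~\cite{B06}.

With Neumann scattering, $\sigma_{ab}=2/V-\delta_{ab}$ at each vertex, one has $T=O(V\log V)$, so Eqs.~(\ref{low}) and (\ref{third}) apply. Put $\rho=1-4/V$. Then $\tr M^s\le V$ for odd $s$, and $\tr M^s=[1+(V-1)\rho^{s/2}]^2$ for even $s$. In the even case, $B$ sequences bounce along a single edge. Each has weight between $\rho^s$ and $1$ and at most two diagonal partners. All other sequences have total weight at most $2V+1$. Hence $0\le BK_0(s/B)\le2B+2s(2V+1)$. Summing up to $\Lambda$ gives $\Sigma=O(B^{3/2}\log^2B)$, and $K_3$ is universal as well.

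The third family shows that the condition on $T$ is needed. Take the tetrahedron with Neumann scattering $\sigma_0$, which has 12 directed bonds. Replace each edge by $\nu$ parallel copies, where $\nu$ is a power of two, so that $B=12\nu$. Set
\[
\sigma=\sigma_0\otimes\big(\sqrt{1-\gamma}+\i\sqrt\gamma\,H\big),\qquad\gamma=B^{-\alpha},
\]
where $H$ is the real symmetric orthogonal Sylvester--Hadamard matrix, with entries $\pm\nu^{-1/2}$. For large $B$ the spectral gap is $\gamma$, and $T=O(B^\alpha\log B)$. If $n\ge3$ and $1/(n-1)\le\alpha<2/(2n-3)$, Appendix~D gives
\begin{equation}\label{counter}
K_n-c_n\tau^{n+1}\sim-\frac{4\,(n-2)!\,c_{n-3}}{12^{\,n-2}}\,\tau^2B^{(n-1)\alpha-1}.
\end{equation}
The deviation has a nonzero limit at $\alpha=1/(n-1)$ and diverges above this value. These graphs satisfy the conditions of Refs.~\cite{BSW,Tanner} and, for $n\ge4$, the gap condition of Ref.~\cite{GA}. Thus no bound $T\le B^\alpha$ with $\alpha>0$ makes all orders universal. The critical exponent for $K_3$ is exactly $1/2$. For $n\ge4$ it lies between $1/(2n-4)$ and $1/(n-1)$, and we have not determined it.

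\appendix
\section{Appendix A: Derivation of Eq.~(\ref{sieve})}

Put $h=\lfloor\ell/(2n+1)\rfloor$. Call a labelling {\em simple} if no two different runs of $h$ steps of the same sign carry the same labels. We first show that the other labellings are negligible.

Open each circle on one side at a junction, and drop the corresponding classical factor, which is at most one. The labels then form Markov chains of total mass $B^{m_\pm}$, which we reveal in order. Two runs can be chosen in $Cu^2$ ways. Suppose that they carry the same labels. Corresponding pieces of at least a third of their length avoid the openings. If these pieces have the same direction, the labels of the later one are dictated by earlier labels, even if the pieces overlap. If they have opposite directions, this is true, up to rounding, for at least half of one piece.

By Eq.~(\ref{mix}), a prescribed path of $T$ transitions has probability at most $2/B\le B^{-1/2}$. The labellings with a repeated run therefore have classical weight at most $Cu^2B^{C-h/(12T)}$. By Eq.~(\ref{cs}), the non-simple labellings of order at most $n$ contribute $O(\varepsilon)$ in absolute value.

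Say that a labelling {\em fits} $\theta$ if each selected $W_i$ carries the same labels as $W_i'$. It then induces a labelling of $F_\theta$. Denote the two orders by $o$ and $o_\theta$. By the exchange argument, some optimal matching of $F_\theta$ pairs the two ends of every mixed junction. Extend it by matching the inner steps of $W_i$ and $W_i'$. Per window this adds $\ell-1$ steps of each sign and $\ell-2$ cycles. Hence
\begin{equation}\label{ineq}
o\le o_\theta+j.
\end{equation}

Now let the labelling be simple, with $o\le n$, and take an optimal matching. Call a junction {\em broken} if its cycle has more than one junction of each sign. At most $2n$ junctions of either sign are broken, and a run without broken junctions is matched step by step to a run. Each selected $W_i$ contains such a run of $h$ steps. By simplicity, it is matched to the corresponding part of $W_i'$.

If one step of $W_i$ is matched to its counterpart in $W_i'$, the adjacent ends of the next two steps are linked by an alternating path. The exchange argument matches these steps too, and it never separates steps already matched to their counterparts. Thus some optimal matching pairs every $W_i$ with $W_i'$. Restricting it to $F_\theta$ gives equality in Eq.~(\ref{ineq}).

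For the same labelling, each window has at most one partner run with equal labels. At least one block has no broken junction. Its window $W_0$ has a partner $W_0'$ in the middle of the image of that block. A partner of another window cannot meet $W_0'$. Otherwise it would lie inside this image, and the labels of that window would recur in the block of $W_0$, against simplicity. Adding or removing $W_0$ is therefore a sign-reversing involution on the fitting cuts together with the empty selection. Consequently
\begin{equation}\label{one}
\sum_{\theta\ {\rm fitting}}(-1)^{j-1}=1.
\end{equation}

For simple labellings and $d\le n$ we have shown that
\[
\delta_{o,d}=\sum_{\theta\ {\rm fitting}}(-1)^{j-1}\delta_{o_\theta,d-j}.
\]
If $o>n$, both sides vanish by Eq.~(\ref{ineq}), whether the labelling is simple or not. There are at most $Ct^{2n+1}$ cuts. Multiplying by $A$ and summing over all labellings therefore causes an error $O(\varepsilon)$.

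For fixed $\theta$, the order $o_\theta$ does not depend on the inner labels of the windows. Summing over them gives one element of $M^\ell$ per window. By Eq.~(\ref{mix}), this equals $1/B$ with relative error at most $B^{-\lfloor\ell/T\rfloor}$. By Eqs.~(\ref{ineq}) and (\ref{cs}), the sum of the absolute values of all terms is at most $C(tB)^C$. The replacement by $1/B$ thus costs another $O(\varepsilon)$, and Eq.~(\ref{sieve}) follows.

\section{Appendix B: Derivation of Eq.~(\ref{sieve}) for the COE}

For a frame $F$, give both ends of each step a common index in $\{1,\dots,N\}$. Give each junction an element of $U$, $U^*$ or $1$, according to its signs. Let $E(F)$ be the COE average of the sum over all indices. Since $U^*=U^{-1}$, a circle of charge $s$ gives $\tr U^s$. If $\psi_d(F)$ is the coefficient of $(B/N)^d$ in $E(F)$, this is Eq.~(\ref{cancel}).

We use two published formulas for the Weingarten function. (Its relation to semiclassical sums for open systems is discussed in Ref.~\cite{BK}.) First, the average of a product of $w$ elements of $U$ and $w$ elements of $U^*$ is $\sum_\pi{\rm Wg}(\pi;N+1)$. Here $\pi$ runs over the index-preserving bijections from the $2w$ index slots of the former to those of the latter \cite{Mat}.

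Second, let $P_0$ be the pairing $\{1,2\},\dots,\{2w-1,2w\}$ of the slots of $U$ into matrix elements. Let $P_\pi$ be the corresponding pairing for $U^*$, pulled back by $\pi$. Then ${\rm Wg}(\pi;x)$ is the coefficient of $P_\pi$ in $\prod_{i=1}^w(x+J_{2i-1})^{-1}P_0$, where $J_b=\sum_{a<b}(a\,b)$ is a sum of transpositions \cite{ZJ}.

Write $N+1+J_b=N+\sum_{a\le b}(a\,b)$, with $(b\,b)$ the identity, and expand in $1/N$. This expresses $E(F)$ as a sum of {\em terms}. A term consists of a bijection $\pi$ and a sequence $(a_1\,b_1),\dots,(a_g\,b_g)$ whose product takes $P_0$ to $P_\pi$. Here $a_i\le b_i$, and $b_1\le\dots\le b_g$ are odd. The value of the term is $(-1)^gN^{-d}$, with degree $d=w-f+g$, where $f$ is the number of free indices.

Let $F$ be pure, so that $w=u$. Since $U^*$ has the same distribution as $U$, we may assume that the windows lie on a $+$ circle. Call a $+$ junction a {\em defect} if it contains some $a_i$ or $b_i$. Call a $+$ step a defect if $\pi$ does not send its ends to the ends of one step. There are at most $2g+2(u-f)=2d$ defects, and $\pi$ maps a run without defects onto a run.

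A term fits $\theta$ if the inner junctions and inner steps of each selected $W_i$ are not defects, and $\pi$ sends them in order to those of $W_i'$. For $d\le n$ some block has no defect. The partner of its window is disjoint from all other partners, because every junction adjacent to it is the image of a junction in that block. So Eq.~(\ref{one}) holds again.

Deleting the inner junctions and steps, and keeping the order of the remaining slots, is a bijection from the terms that fit $\theta$ to the terms of $E(F_\theta)$. It lowers $w$ by $j\ell$ and $f$ by $j(\ell-1)$. Hence
\[
E(F)=\sum_\theta(-1)^{j-1}N^{-j}E(F_\theta)
\]
through order $N^{-n}$. This is Eq.~(\ref{sieve}) for $\psi$, without error.

Finally, a term of degree $d$ is fixed by its defects ($Cu^{2d}$ choices), the sequence and the reconnections at the defects ($C$ choices), and a starting end for each $-$ circle. By symmetry we may assume $m_-\le m/2$. This gives $|\psi_d(\s)|\le Cu^{2d+m/2}$.

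\section{Appendix C: Derivation of Eqs.~(\ref{reduce}) and (\ref{coef})}

A cut with $j$ windows replaces $m_1\ge2$ pure circles by $c$ mixed ones. Each mixed circle contains one of the $j$ arcs between the selected windows, so $c\le j$. Suppose that $m_2$ of them have nonzero charge. By Eq.~(\ref{cancel}), the reduction lowers the order by
\[
e_1=j-c+m_2\ge m_2
\]
and produces a factor $\pm B^{-e_1}$. The number of circles grows by at most $e_1-2$, and $u$ never grows.

After $i$ reductions, which lower the order by $e$ in total, we therefore have $m\le e+2-2i$. Terms with $e>n$ vanish. The procedure thus ends after at most $n/2+1$ reductions, with $m\le e$. The errors are multiplied only by bounded powers of $t$, which can be absorbed in $\varepsilon$. This proves Eq.~(\ref{reduce}).

Next we count the cuts that lead from a given frame to given charges. There are $C$ choices for the selected windows and for the circles, order and directions of their partners. Shifting a partner by one step moves a unit of charge between the two mixed circles that adjoin it. These adjacencies connect all $c$ mixed circles, because the windows lie on a single circle. Along a spanning tree, the charges therefore fix $c-1$ of the $j$ positions in terms of the others. So there are at most $Ct^{j-c+1}=Ct^{e_1-m_2+1}$ such cuts.

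A given result arises from at most $Ct^{m_1-1}$ frames, since the total charge of the replaced circles is fixed. If the coefficients before the reduction are at most $Ct^{e+1-m}$, the new ones are thus at most $Ct^{(e+e_1)+1-(m-m_1+m_2)}$. This proves the bound in Eq.~(\ref{coef}) by induction.

Only the first reduction contributes to $R_2(s,-s)$ and $R_3(s,-s)$, since $m\le e-2$ afterwards. In it we place the blocks at least $\Lambda$ steps apart. The gaps $g_1,\dots,g_j$ between the selected windows then exceed $s$, and $\sum_ig_i=t-j(\ell+1)$. We use the identity
\begin{equation}\label{binom}
\sum_{j\ge1}(-1)^{j-1}\binom{2n+1}{j}Q(j)=Q(0),
\end{equation}
valid for polynomials $Q$ of degree at most $2n$.

For $e=m=2$ we have $c=j$. Each mixed circle contains one gap of either sign, so the partners follow one another in the same order and direction as the windows. There are $2t$ choices for one partner, and $j(j-1)$ ways to assign the charges $\pm s$. These data fix the cut. Equation (\ref{binom}) gives $R_2(s,-s)=0$.

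For $e=3$, $m=2$ we have $c=j-1$. Exactly one mixed circle contains two gaps, $g_a$ and $g_b$. The order of the partners results from the unique reconnection of these gaps that leaves a single circle. If this mixed circle has charge $q$, its two $-$ gaps can be chosen in $g_a+g_b+1-q$ ways. The term $q$ cancels in the sum over the $(j-1)(j-2)$ assignments of $\pm s$. Summing over $a<b$, we find $2t(j-1)(j-2)G(j)$ cuts for each selection of $j$ windows, where
\[
G(j)=(j-1)\,[t-j(\ell+1)]+\tfrac12j(j-1).
\]
Since $G(0)=-t$, Eq.~(\ref{binom}) gives $R_3(s,-s)=-4t^2$. As a check, the same count with all charges zero gives $2tG(0)=-2t^2$, which is the result of Ref.~\cite{BSW}.

\section{Appendix D: Derivation of Eq.~(\ref{counter})}

Let a superscript $0$ refer to the tetrahedron. Its classical chain is irreducible and has orbits of periods 2 and 3, so its mixing time is finite. Apply Eqs.~(\ref{coe})--(\ref{coef}) to this fixed graph, with $t=s$ and $\ell$ a large multiple of $\log s$. As $s\to\infty$, they give
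\begin{equation}\label{tetra}
\phi_d^0(s,-s)\sim c_d\,12^{-d}s^{d+1}.
\end{equation}

For the large graph, $M=M^0\otimes[(1-\gamma)1+\gamma\Pi]$, where $\Pi$ has all entries $1/\nu$. This gives the stated gap and mixing time. We take $\ell$ to be a large multiple of $\gamma^{-1}\log B$.

The probability of staying in the same copy for one step is $\lambda=1-\gamma+\gamma/\nu$. The orbits of period $s$ that change copy have total classical weight
\[
\big[1+(\nu-1)(1-\gamma)^s-\nu\lambda^s\big]\,\tr(M^0)^s\le12.
\]
If an orbit stays in one copy, so do its partners. Equation (\ref{cs}) and the bound on $\psi$ then yield
\[
\Delta_d(s,-s)=\nu\lambda^s\phi_d^0(s,-s)+O(s^{2d+1}).
\]
Insert this in the second term of Eq.~(\ref{master}). Using Eq.~(\ref{tetra}) and $\sum_{s<\Lambda}s^{n-2}\lambda^s\sim(n-2)!\,\gamma^{1-n}$, we obtain the right-hand side of Eq.~(\ref{counter}), which is of order $\gamma^{1-n}/B$.

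It remains to bound the other terms. Those with $m=2$ are $O(\gamma^{2-n}/B+\Lambda^{2n-4}/B^2)$. Those with $m\ge4$ are $O(\Lambda^{2n-3}/B^2)$, by Eq.~(\ref{manym}).

For $m=3$, one side of the frame is a single circle. If its orbit stays in one copy, all three orbits do, and we apply Eq.~(\ref{cs}) in each of the $\nu$ copies. Otherwise we apply Eq.~(\ref{cs}) with $w_+w_-\le12B^2$. Both cases give $|\Delta_d(\s)|\le CB\Lambda^{2d+3/2}$. These terms therefore contribute $O(\Lambda^{2n-5/2}/B^2)$.

Relative to $\gamma^{1-n}/B$, all errors together are $O(\gamma+B^{(n-3/2)\alpha-1}\log^CB)$. This tends to zero for $\alpha<2/(2n-3)$, which proves Eq.~(\ref{counter}).

\end{document}
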